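\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\de}{\partial}
\newcommand{\db}{\bar\partial}

\title{Index theorems for holomorphic self-maps without embedding hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
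\maketitle

\section*{Introduction}

Let $S$ be a compact irreducible hypersurface in a complex manifold $M$ of dimension $n\ge2$, and let $f$ be a holomorphic self-map of $M$ fixing each point of $S$. Abate, Bracci and Tovena \cite{ABT1}, building on the two-dimensional results of \cite{A} and \cite{BT}, proved a counterpart for $f$ of the Camacho--Sad theorem \cite{CS}: the number $\int_Sc_1^{n-1}([S])$ is a sum of local residues. They need one of two hypotheses. Either $f$ is \emph{tangential}, so that it moves nearby points parallel to $S$; or $S$ is, off a singular set, \emph{comfortably embedded} in $M$, which is a cohomological condition on its second infinitesimal neighborhood. The same alternative governs the later extensions \cite{ABT2} and \cite{Ar}. Results of Camacho--Sad type for foliations not leaving $S$ invariant also use extra structure: a condition on the embedding in \cite{CMS} and \cite{CL}, and a projective connection on the ambient surface in \cite{CR}. In this paper we remove both hypotheses, and we identify the maps that have to be excluded.

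The idea is to follow the tangencies of $f$ with $S$ to all orders. Let $l$ be a local equation of $S$. The restriction of $(l\circ f)/l$ to $S$ is a constant $\beta$, the \emph{multiplier} of $f$. The \emph{order of contact} $\nu$ is the largest integer such that $l^\nu$ divides $h\circ f-h$ for every germ $h$. Dividing by $l^\nu$ gives the canonical section $X_f$ of $TM|_S\otimes[S]^{-\nu}$ introduced in \cite{ABT1}, whose zero set is $\Sing(f)$. Now put
\[
l_0=l,\qquad l_{k+1}=\frac{l_k\circ f-l_k}{l^\nu},\qquad T_k=\{l_0=\cdots=l_k=0\}.
\]
The sets $T_k$ are globally defined, and their intersection $T_\infty$ is the union of $\Sing(f)$ and of the integral curves of $X_f$ contained in $S$. On $T_{k-1}$ the function $l_k$ is a section of $[S]^{1-k\nu}$. If $\beta=1$ and $f$ is not tangential, none of the exponents $1-k\nu$ vanishes, and these sections can take the place of the connection used in \cite{ABT1}.

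We say that $f$ is \emph{formally linearizable along} $S$ if at some smooth point of $S$ it has the form $(z,w)\mapsto(\beta z,w)$ in formal coordinates with $S=\{z=0\}$. Our main result is the following (see \S4).

\begin{theorem}\label{A}
Let $S$ be a compact irreducible hypersurface, possibly singular, in an $n$-dimensional complex manifold $M$. Let $f$ be a holomorphic self-map fixing $S$ pointwise and not formally linearizable along $S$. Then $f$ determines a proper analytic subset $\Sigma(f)\subset S$, and a complex number $\Res(f,S,\Sigma_\lambda)$ for each connected component $\Sigma_\lambda$ of $\Sigma(f)$, such that
\[
\sum_\lambda\Res(f,S,\Sigma_\lambda)=\int_Sc_1^{n-1}([S]).
\]
The germ of $\Sigma(f)$ at a point depends only on the germ of $(f,S)$ at that point, and the residue at $\Sigma_\lambda$ only on the germ of $(f,S)$ along $\Sigma_\lambda$. More precisely, one of the following cases occurs.
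\begin{itemize}
\item[(a)] $f$ is tangential. Then $\Sigma(f)=\Sing(f)$, and at every isolated point the residue is the Grothendieck residue \eqref{restan}.
\item[(b)] $\beta=1$ and $f$ is not tangential. Then $\Sigma(f)$ is the union of $T_\infty$ and a finite subset of $T_{n-1}$. The residues are rational, and at an isolated point $x$ of $T_{n-1}$
\[
\Res(f,S,\{x\})=\frac{\dim\cO_{M,x}/(l_0,\ldots,l_{n-1})}{(1-\nu)(1-2\nu)\cdots(1-(n-1)\nu)}.
\]
\item[(c)] $\beta$ is a root of unity of order $q>1$. Then the set and the residues are those of $f^q$.
\item[(d)] $\beta=0$. Then $\Sigma(f)$ consists of finitely many points and of the points whose stable curve is collapsed by $f$. The residues are rational; see \eqref{reszero}.
\end{itemize}
For every $\beta\in\C$ there is a linearizable map with multiplier $\beta$ for which the conclusion fails.
\end{theorem}

In case (a) the singular points of $S$ no longer have to be added to $\Sigma(f)$. Moreover, formula \eqref{restan} covers the case $n>2$, $\nu=1$, $S$ singular, which is missing from \cite[Th.~6.5]{ABT1}. When $f$ is not tangential, the set used in \cite{ABT1} depends on a splitting of $TM|_S$, and it is in general different from ours. Example~\ref{swap} shows that their set cannot be retained once their hypothesis is weakened.

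The set $T_{n-1}$ is cut out on $S$ by $n-1$ equations, so it is finite unless the intersection is improper. One would like to localize in all cases on $\Sing(f)$ and finitely many other points. This turns out to be false, because of a resonance at $\nu=2$, and for $n=3$ that is the only obstruction.

\begin{theorem}\label{B}
Let $S$ and $f$ be as in Theorem~\ref{A}, with $\beta=1$.
\begin{itemize}
\item[(i)] If $\nu\ne2$ and $n\le3$, then Theorem~\ref{A} holds, with the same locality properties, for a set which is the union of $\Sing(f)$ and a finite set. This remains true for any $n$ when $\nu\ne2$ and $\dim(T_\infty\setminus\Sing(f))\le1$.
\item[(ii)] There is an automorphism of a projective threefold, fixing a smooth surface $S$ with $\nu=2$ and $\Sing(f)=\emptyset$, for which no finite set has these properties.
\end{itemize}
\end{theorem}

In higher codimension, \cite[Th.~0.2]{ABT1} localizes one characteristic number of a \emph{smooth} $S$. The paper \cite{ABT2} reaches the Chern classes of the normal bundle, but under a rank condition on $X_f$ that forces the codimension to be at most the dimension. We allow $S$ to be arbitrary, and for smooth $S$ we obtain all Chern numbers in the opposite range (see \S5).

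\begin{theorem}\label{C}
Let $S$ be a compact nowhere dense complex subspace of $M$, possibly singular, reducible or non-reduced. Let $f\not\equiv\id$ induce the identity on $\cO_M/\cI_S$ and on $\cI_S/\cI_S^2$. Then $f$ lifts to a self-map $\tilde f$ of the blow-up of $M$ along $S$, fixing the exceptional divisor $E$.
\begin{itemize}
\item[(i)] The number $\int_Ec_1^{n-1}([E])$, which up to sign is the degree of the Segre class of $S$, is a sum of residues on a set $\Sigma(\tilde f)\subset E$ defined as in cases {\rm(a)} and {\rm(b)} above.
\item[(ii)] Let $S$ be a connected submanifold of dimension $d\ge1$ and codimension $m$, with $m=1$ or $m\ge d$. Assume that $\tilde f$ is tangential, as happens whenever $f$ is. Then every Chern number of the pair $(TS,N_S)$ is a sum of local residues on $\Sing(\tilde f)$.
\end{itemize}
\end{theorem}

We leave two questions open. We do not know whether Theorem~\ref{B}(i) holds for $n\ge4$ without the assumption on $T_\infty$, nor whether Theorem~\ref{C}(ii) holds for $2\le m<d$.

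Several of our tools are classical. Section~2 adapts the method of Bott \cite{Bo} and Lehmann--Suwa \cite{LS} to arbitrary singular spaces. The first of the sections $l_k$ gives the usual tangency formula for foliations (see \cite{Br}, \cite{CC}), to which case (b) reduces when $n=2$. The cycles of Section~3 follow the St\"uckrad--Vogel procedure \cite{SV}; cycles built from iterated derivatives along a vector field are used for multiplicity estimates by Nesterenko \cite{N} and Binyamini \cite{Bi}. The range $m\ge d$ is reminiscent of the theorem of Kosniowski and Stong \cite{KS} on involutions with a fixed set of constant dimension. Section~6 contains some consequences for dynamics.

\section{The canonical section and the tangency loci}

To cover blow-ups of singular subspaces, we work in the first three sections in a wider setting. Let $Y$ be a reduced complex space of pure dimension $n\ge2$. Let $E\subset Y$ be a compact effective Cartier divisor, possibly reducible and non-reduced, with local equation $l$, and put $L=[E]|_E$. Local functions that get multiplied by $a^k$ when $l$ is replaced by $al$, with $a$ a unit, define a section of $L^k$.

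We write $\Delta h=h\circ f-h$. We denote by $\End(Y,E)$ the set of germs along $E$ of holomorphic self-maps $f$ of $Y$ such that $\Delta h\in(l)$ for all germs $h$ at points of $E$. Fix $f\in\End(Y,E)$, $f\not\equiv\id$.

\begin{defi}
The \emph{order of contact} $\nu$ is the largest integer such that $\Delta h\in(l^\nu)$ for all such $h$. We set $\delta=l^{-\nu}\Delta$. The map $f$ is \emph{unipotent} if $\Delta l\in(l^2)$, and \emph{tangential} if $\Delta l\in(l^{\nu+1})$, for all local equations $l$.
\end{defi}

A tangential map is unipotent, and a unipotent map which is not tangential has $\nu\ge2$. If $z^1,\ldots,z^N$ are the coordinates of a local embedding of $Y$, then
\begin{gather}
\delta(gh)=g\,\delta h+h\,\delta g+l^\nu\,\delta g\,\delta h,\label{leib}\\
\delta h\equiv\sum_j\frac{\de h}{\de z^j}\,\delta z^j\pmod{l^\nu}.\label{taylor}
\end{gather}
Hence $\delta$ induces a derivation $X=X_f\colon\cO_Y\to L^{-\nu}$, the \emph{canonical section}. Its zero set $\Sing(f)\subset E$ is given by $\delta z^1=\cdots=\delta z^N=0$. The map $f$ is tangential exactly when $X(l)=0$, that is, when $X$ is a derivation of $\cO_E$.

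For an irreducible hypersurface in a manifold these are the notions of \cite{ABT1}. In that case $\nu$, and whether $f$ is tangential, can be read from the germ of $f$ at any point \cite[Lemma~1.1, Cor.~1.3]{ABT1}.

\begin{lemma}\label{flag}
Put $l_0=l$, $l_{k+1}=\delta l_k$, $\cJ_k=(l_0,\ldots,l_k)$ and $\cJ_{-1}=0$. If $l'=al$ is another local equation, then
\[
l'_k\equiv a^{1-k\nu}l_k\pmod{\cJ_{k-1}}.
\]
Therefore $\cJ_k$ is a globally defined ideal, with zero set $T_k$, and for $k\ge1$ the function $l_k$ is a section of $L^{1-k\nu}$ on $T_{k-1}$.
\end{lemma}

\begin{proof}
By \eqref{leib}, $\delta(\cJ_{k-1})\subset\cJ_k$, and $\delta(gl_k)\equiv gl_{k+1}\pmod{\cJ_k}$ for any $g$. Since $\delta'=a^{-\nu}\delta$, the claim follows by induction on $k$.
\end{proof}

The sets $T_k$ decrease, and so they stabilize to an analytic set $T_\infty\supset\Sing(f)$.

\begin{remark}\label{contact}
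Let $Y$ be a manifold and $u=\sum_j(\delta z^j)\,\de/\de z^j$. As $u\equiv\delta\pmod l$, we have $\cJ_{k+1}=\cJ_k+u(\cJ_k)$, whence $\cJ_k=(l,ul,\ldots,u^kl)$. So $x\in T_k$ if and only if $l$ vanishes to order greater than $k$ at $x$ along the trajectory of $u$. This gives the description of $T_\infty$ in the introduction.
\end{remark}

We shall use Seidenberg's theorem \cite{Se}: a derivation of a Noetherian $\mathbb Q$-algebra which preserves an ideal also preserves its minimal primes.

\section{Holomorphic actions and residues}

Let $W$ be a complex space, $K$ a line bundle on $W$, and $X\colon\cO_W\to K$ a derivation. As in \cite[\S5]{ABT1}, an \emph{action along} $X$ on a vector bundle $F$ is a $\C$-linear sheaf map $\nabla\colon F\to F\otimes K$ with $\nabla(gs)=s\otimes X(g)+g\nabla s$. In a local frame $e$, with $K$ trivialized, we write $\nabla e=e\Theta$. The dual bundle inherits an action, with matrix $-\Theta^t$.

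\begin{prop}\label{bott}
Let $W$ be compact, reduced and irreducible, of dimension $r\ge1$. Let $Z_\lambda$ be the connected components of the zero set $Z$ of $X$. Let $\varphi$ be a homogeneous polynomial of degree $r$ in the Chern classes of bundles $F_i$ carrying actions along $X$. Then there are numbers $\Res_\varphi(Z_\lambda)$, depending only on the germs of these data along $Z_\lambda$, whose sum is $\int_W\varphi$.

Suppose $Z_\lambda=\{x\}$. Choose embedding coordinates so that $x$ is an isolated common zero on $W$ of $u^j=X(z^j)$, $1\le j\le r$; a generic linear change achieves this. Then
\begin{equation}\label{groth}
\Res_\varphi(\{x\})=\frac1{(2\pi i)^r}\int_\Gamma\frac{\varphi(-\Theta)\,dz^1\wedge\cdots\wedge dz^r}{u^1\cdots u^r}.
\end{equation}
Here $\Gamma=\{|u^j|=\varepsilon_j\}\subset W$ is oriented by $\bigwedge_jd\arg u^j$, and $\varphi(-\Theta)$ is obtained by replacing $c(F_i)$ with $\det(I-\Theta_i)$.
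\end{prop}

\begin{proof}
We write the proof for one bundle $F$; with several bundles the construction is made on each. Smooth forms on $W$ are those induced by local embeddings. They pull back to smooth forms on a resolution, so Chern--Weil theory and Stokes' theorem apply. All our connections have matrices $\eta$ of type $(1,0)$ in holomorphic frames.

Call a connection $D$ \emph{adapted} on an open subset of $W\setminus Z$ if $\eta(X)=\Theta$ there. In that case $\iota_X\db\eta=-\db\Theta=0$. The curvature is $\db\eta$ plus a $(2,0)$-form, so for reasons of type $\varphi(D)$ is a polynomial in the entries of $\db\eta$. Thus $\varphi(D)$ is an $(r,r)$-form annihilated by contraction with a non-zero vector, and it vanishes.

If $D_0$ and $D_1$ are both adapted, so is $D_t=(1-t)D_0+tD_1$. The transgression form between $\varphi(D_0)$ and $\varphi(D_1)$ has type $(r,r-1)$, and it is built from $\eta_1-\eta_0$ and $\db\eta_t$. It is therefore annihilated by $\iota_X$, and it vanishes too.

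By a partition of unity there is a smooth $K^*$-valued $(1,0)$-form $\omega$ on $W\setminus Z$ with $\omega(X)=1$. Take disjoint neighborhoods $U_\lambda$ of the $Z_\lambda$, and a smooth function $\chi$ vanishing near $Z$ and equal to $1$ outside a compact subset of $\bigcup U_\lambda$. For any connection $D$, the matrices $\Theta-\eta(X)$ glue to a section $B$ of $\End(F)\otimes K$. The connection $D'=D+\chi B\omega$ is adapted where $\chi=1$. Put $\Res_\varphi(Z_\lambda)=\int_{U_\lambda}\varphi(D')$. These numbers add up to $\int_W\varphi$. By Stokes' theorem and the vanishing of the transgression form, each of them can be computed with any connection on $U_\lambda$ that is adapted outside a compact set. Hence they are local.

For an isolated zero take $U_\lambda$ so that $u=(u^1,\ldots,u^r)$ is a finite branched covering of a ball in $\C^r$. Take $\eta=\chi\Theta\omega$, with $\chi=\chi(|u|^2)$ and $\omega=\sum_j\bar u^jdz^j/|u|^2$. Then
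\[
\varphi(D')=\varphi(-\Theta)\Bigl(\frac1{2\pi i}\db(\chi\omega)\Bigr)^r.
\]
The trace under $u$ of $\varphi(-\Theta)\,dz^1\wedge\cdots\wedge dz^r$ is holomorphic off the branch locus and locally square integrable. So it equals $G(y)\,dy^1\wedge\cdots\wedge dy^r$ with $G$ holomorphic. Pushing forward gives
\[
\Res_\varphi(\{x\})=\int G(y)\Bigl(\frac1{2\pi i}\db\bigl(\chi\,\de\log|y|^2\bigr)\Bigr)^r.
\]
The form multiplying $G$ has compact support, is unitarily invariant, and has total mass one. Hence the integral is $G(0)$, which by Cauchy's formula is the right-hand side of \eqref{groth}.
\end{proof}

We return to $f\in\End(Y,E)$. Actions can be obtained directly from the pull-back by $f$.

\begin{lemma}\label{action}
Let $f$ be tangential. Let $F$ be a vector bundle near $E$, with an additive operator $f^*$ on germs of sections such that $f^*(gs)=(g\circ f)f^*s$ and $f^*s-s\in l^\nu F$. Then $l^{-\nu}(f^*-\id)$ induces an action along $X_f$ on $F|_E$.
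\end{lemma}

\begin{proof}
We have $f^*(gs)-gs=g(f^*s-s)+(\Delta g)f^*s$, and $f^*s\equiv s\pmod l$. This gives the Leibniz rule modulo $l$. Since $X(l)=0$, the operator descends to $F/lF$.
\end{proof}

\begin{theorem}\label{tan}
If $f\in\End(Y,E)$ is tangential, then $\int_Ec_1^{n-1}(L)$ is a sum of residues attached to the connected components of $\Sing(f)$. They depend only on $\nu$ and on the germ of $(f,E)$ along the component. At an isolated point $x$, in generic coordinates,
\begin{equation}\label{restan}
\Res(f,E,\{x\})=\frac1{(2\pi i)^{n-1}}\int_\Gamma\Bigl(\frac{l\circ f-l}{l^{\nu+1}}\Bigr)^{n-1}\frac{dz^1\wedge\cdots\wedge dz^{n-1}}{\delta z^1\cdots\delta z^{n-1}},
\end{equation}
where $\Gamma=\{|\delta z^j|=\varepsilon_j,\ j<n\}\subset E$ is counted with the multiplicities of $E$.
\end{theorem}

\begin{proof}
Lemma~\ref{action} applies to $F=\cI_E$. It gives $L^*$ an action with $\Theta=\Delta l/l^{\nu+1}$, and hence $L$ an action with $\Theta=-\Delta l/l^{\nu+1}$. By Seidenberg's theorem $X$ preserves the ideal of each reduced irreducible component $W$ of $E$. So $X$ and the action restrict to $W$. Apply Proposition~\ref{bott} to each $W$, and add the results with the multiplicities of $E$.
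\end{proof}

\section{Tangency cycles}

In the non-tangential case we use a different mechanism of localization.

\begin{prop}\label{vogel}
Let $E$ be a compact complex space of pure dimension $r\ge1$, with a line bundle $L$. Let $E=T_0\supset T_1\supset\cdots$ be analytic subsets, with intersection $T_\infty$. Assume that $T_k$ is the zero set of a holomorphic section $s_k$ of $L^{-a_k}$ on $T_{k-1}$, where the $a_k$ are positive integers. Then these data determine a set $\Sigma$, the union of $T_\infty$ and a finite subset of $T_r$, and rational residues at its connected components, with sum $\int_Ec_1^r(L)$. The set and the residues are determined locally.

An isolated point $x$ of $T_r$ is a component of $\Sigma$, and its residue is $(-1)^re_x/(a_1\cdots a_r)$. Here $e_x$ is the intersection multiplicity at $x$ of $E$ with any local extensions of $s_1,\ldots,s_r$.
\end{prop}

\begin{proof}
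Let $V\not\subset T_\infty$ be an irreducible analytic set of positive dimension, and let $k=k(V)$ be the least index with $V\not\subset T_k$. Then $s_k|_V$ is defined and not identically zero. The rational cycle
\[
P[V]=-\frac1{a_k}\,[\operatorname{div}(s_k|_V)]
\]
represents $c_1(L)\cap[V]$, and it is supported in $T_k$. Extend $P$ linearly.

Put $\gamma_0=[E]$. For $j<r$ write $\gamma_j=\gamma_j'+\gamma_j''$, where $\gamma_j''$ collects the components contained in $T_\infty$, and set $\gamma_{j+1}=P\gamma'_j$. By induction, $(-1)^j\gamma_j$ is an effective cycle of dimension $r-j$ supported in $T_j$. We also obtain
\begin{equation}\label{cycles}
\int_Ec_1^r(L)=\deg\gamma_r+\sum_{j<r}\int_{\gamma''_j}c_1^{r-j}(L).
\end{equation}
Let $\Sigma=T_\infty\cup|\gamma_r|$. Define the residue at a component of $\Sigma$ as the part of the right-hand side of \eqref{cycles} carried by that component.

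By the identity principle, each local branch of an irreducible $V$ has the same index $k(V)$ as $V$, and it lies in $T_\infty$ if and only if $V$ does. So the construction commutes with restriction to open sets, which proves locality.

Finally, let $x$ be isolated in $T_r$. One equation lowers the dimension by at most one, so $\dim_xT_j=r-j$ for $j\le r$. Hence, for $j<r$, a component $V$ of $\gamma_j$ through $x$ has $k(V)=j+1$. Near $x$ we therefore intersect $[E]$ properly with $s_1,\ldots,s_r$ in turn, and the formula follows.
\end{proof}

\begin{theorem}\label{nontan}
Let $f\in\End(Y,E)$ be unipotent and not tangential. Then $\int_Ec_1^{n-1}(L)$ is a sum of rational residues on the union of $T_\infty$ and a finite subset of $T_{n-1}$. The set and the residues are determined by $\nu$ and by the germs of $(f,E)$. At an isolated point $x$ of $T_{n-1}$ the residue is $e_x/\prod_{k=1}^{n-1}(1-k\nu)$. If $Y$ is smooth at $x$, then $e_x=\dim\cO_{Y,x}/\cJ_{n-1}$.
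\end{theorem}

\begin{proof}
We have $\nu\ge2$. By Lemma~\ref{flag}, Proposition~\ref{vogel} applies with $s_k=l_k$ and $a_k=k\nu-1$. If $Y$ is smooth at $x$, then $l_0,\ldots,l_{n-1}$ is a regular sequence, and the intersection multiplicity is its colength.
\end{proof}

\section{Index theorems for hypersurfaces}

In this section $S$ is a compact irreducible hypersurface in a manifold $M$, and $f\in\End(M,S)$. The function $(l\circ f)/l$ on $S$ does not depend on $l$, so it is a constant $\beta$. The map $f$ is unipotent if and only if $\beta=1$. If $\beta\ne1$, then $\nu=1$ and $X(l)=\beta-1$. In that case \eqref{taylor} shows that $dl$ does not vanish on $S$, so $S$ is smooth.

\begin{lemma}\label{linear}
The map $f$ is formally linearizable along $S$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $\beta$ is neither zero nor a root of unity;
\item[(ii)] $f$ has finite order;
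\item[(iii)] $f$ maps a neighborhood of $S$ into $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $f$ is formally linearizable at $x$. If $\beta^q=1$, then $f^q=\id$ near $x$; if $\beta=0$, then $l\circ f=0$ near $x$. These identities propagate along the connected set $S$.

Conversely, take coordinates $(z,w)$ at a smooth point, with $S=\{z=0\}$. In case (i), $f^*$ acts on $\cI_S^k/\cI_S^{k+1}$ as multiplication by $\beta^k$. If $\epsilon=z\circ f-\beta z$ lies in $\cI_S^k$ with $k\ge2$, replacing $z$ by $z-\epsilon/(\beta^k-\beta)$ moves the error into $\cI_S^{k+1}$. The same works for $w\circ f-w\in\cI_S^k$, $k\ge1$, dividing by $\beta^k-1$. These corrections converge formally. In case (ii), with $f^q=\id$, use the coordinates $\sum_{j<q}\beta^{-j}z\circ f^j$ and $\sum_{j<q}w\circ f^j$. In case (iii) we have $f\circ f=f$, and we use $(z,w\circ f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
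By Lemma~\ref{linear}, either $\beta$ is a root of unity and $f$ has infinite order, or $\beta=0$ and $f$ does not map a neighborhood of $S$ into $S$.

If $\beta=1$, apply Theorem~\ref{tan} or Theorem~\ref{nontan}. The set obtained is proper, because $X\not\equiv0$ in the first case and $T_1\ne S$ in the second. If $\beta$ has order $q>1$, then $f^q$ is unipotent and different from the identity, and we apply the same theorems to it.

Let $\beta=0$. In local coordinates with $S=\{z=0\}$ we have $|z\circ f|\le C|z|^2$ and $|w\circ f-w|\le C|z|$. Hence the iterates of $f$ converge uniformly near $S$ to a holomorphic retraction $\rho$ onto $S$, and $\rho\circ f=\rho$. The fibers of $\rho$ are the \emph{stable curves} of the points of $S$. Replacing $w$ by $w\circ\rho$, we get
\[
f(z,w)=\Bigl(\sum_{j\ge\mu}A_j(w)z^j,\ w\Bigr),\qquad\mu\ge2,\quad A_\mu\not\equiv0,
\]
where $\mu$ is the same in all charts. Let $R_k\subset S$ be the set of points at which $f$, restricted to the stable curve, vanishes to order at least $\mu+k$. Locally $R_k=\{A_\mu=\cdots=A_{\mu+k-1}=0\}$. On $R_{k-1}$ the leading coefficient $A_{\mu+k-1}$ is a section of $L^{-(\mu+k-2)}$. So Proposition~\ref{vogel} applies to the sets $R_k$, with $a_k=\mu+k-2$. The intersection of the $R_k$ consists of the points whose stable curve is collapsed. At an isolated point $x$ of $R_{n-1}$ we obtain
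\begin{equation}\label{reszero}
\Res(f,S,\{x\})=(-1)^{n-1}\frac{\dim\cO_{S,x}/(A_\mu,\ldots,A_{\mu+n-2})}{(\mu-1)\mu\cdots(\mu+n-3)}.
\end{equation}

For the last assertion, let $M$ be the total space of $\cO(-1)$ over $S=\PP^{n-1}$, and let $f$ be multiplication by $\beta$ on the fibers. The group $GL_n(\C)$ commutes with $f$ and is transitive on $S$. A proper subset of $S$ determined by the germs of $f$ is therefore empty, whereas $\int_Sc_1^{n-1}([S])=(-1)^{n-1}$.
\end{proof}

\begin{example}\label{swap}
Let $S$ be the diagonal of $\PP^1\times\PP^1$, and $f(x,y)=(y,x)$. Split $TM|_S$ by the morphism $\sigma$ with image $\C\,\de/\de y$. The image of $X_f$ is spanned by $\de/\de x-\de/\de y$, so its projection to $TS$ along $\de/\de y$ never vanishes. Hence the sections $H_{\sigma,f}$ and $H^1_{\sigma,f}=-H_{\sigma,f}$ of \cite{ABT1} have no zeros, although $S\cdot S=2$. Thus \cite[Th.~0.1(b)]{ABT1} becomes false if the comfortable embedding is replaced by a splitting, which is all that is needed to define these sections.
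\end{example}

We now try to remove the integral curves from $T_\infty$. The argument is modeled on the Pl\"ucker formulas.

\begin{prop}\label{wronski}
Let $f$ be unipotent and not tangential, with $\nu\ge3$. Let $V$ be a one-dimensional irreducible component of $T_\infty$ not contained in $\Sing(f)$. Then $\int_Vc_1(L)$ is a sum of indices over a finite subset of $V$. The subset and the indices are determined by the germs of $(f,S,V)$.
\end{prop}

\begin{proof}
Take $u$ as in Remark~\ref{contact}. It preserves $\bigcup_k\cJ_k$, and hence $\cI_V$ by Seidenberg's theorem. So $V^0=V\setminus\Sing(f)$ is locally a trajectory of $u$, and it is smooth.

Let $\mu\ge1$ be the generic order of vanishing of $l$ along $V$, and put $\cG=\cI_V^\mu/\cI_V^{\mu+1}$. The field $u$ acts on $\cG$. By \eqref{taylor}, a change of coordinates and of $l$ replaces $u$ by $a^{-\nu}u$, plus a vector field with coefficients in $(l^\nu)\subset\cI_V^2$. The latter field acts trivially on $\cG$. Hence on $V^0$, where $\cG$ is locally free, we obtain a well-defined holomorphic connection $\nabla$.

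On $V^0$ let $s\not\equiv0$ be the class of $l$ in $\cG$. Let $p$ be the largest integer such that
\[
\mathrm{Wr}=s\wedge\nabla_us\wedge\cdots\wedge\nabla_u^{p-1}s\not\equiv0.
\]
In a flat local frame, $s$ takes its values in a fixed subspace of dimension $p$. So $\mathrm{Wr}$ is a function times a flat section, and $\nabla\mathrm{Wr}=\theta\otimes\mathrm{Wr}$ for a meromorphic $1$-form $\theta$ with poles only at the zeros of $\mathrm{Wr}$. Replacing $l$ by $al$ multiplies $\mathrm{Wr}$ by $a^\kappa$, where
\[
\kappa=p\Bigl(1-\frac{\nu(p-1)}2\Bigr).
\]
Since $\nu\ge3$, we have $\kappa\ne0$. The form $\theta$ changes by $\kappa\,da/a$. Therefore the forms $-\theta/\kappa$ define a meromorphic connection on $L|_{V^0}$.

This connection has finitely many poles. Indeed, near $x\in V\cap\Sing(f)$ the sheaf $((l)+\cI_V^\mu)/\cI_V^\mu$ is supported at $x$. So $gl\in\cI_V^\mu$ for some $g$ not vanishing identically on any branch of $V$. Then $g^p\,\mathrm{Wr}$ extends across $x$ as a section of the coherent sheaf $\bigwedge^p\cG$. On the normalization of $V$, modulo torsion, it is a section of a vector bundle, not identically zero on any branch. Its zeros are thus isolated.

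Let $x$ be a pole of $\theta$ or a point of $V\cap\Sing(f)$. Define the index at $x$ as $(2\pi i\kappa)^{-1}\oint\theta$, integrating over the link of $x$ in $V$. By Stokes' theorem on the normalization, the indices add up to $\int_Vc_1(L)$. Since $\mu$ and $p$ can be computed on any branch of $V$, the construction is local.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(i)]
If $f$ is tangential, which includes the case $\nu=1$, use Theorem~\ref{A}(a). Otherwise $\nu\ge3$ and $T_\infty\subset T_1\ne S$, so the condition on the dimension is automatic for $n\le3$. In \eqref{cycles}, each component of a cycle $\gamma''_j$ is then either contained in $\Sing(f)$, or a curve as in Proposition~\ref{wronski}. Replace the contribution of each such curve by its indices, multiplied by its coefficient in the cycle.
\end{proof}

For $\nu=p=2$ the exponent $\kappa$ vanishes. The next example, which proves Theorem~\ref{B}(ii), shows that this obstruction is real.

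\begin{example}\label{resonant}
On $\C^2\subset\PP^2$ consider the trivial bundle of rank two, with its section $s(x,y)=(x,y)$. For a non-zero linear form $\lambda$ on $\C^2$, let $v_\lambda$ be the constant vector with $\det(s,v_\lambda)=\lambda$, and put $e_\lambda=v_\lambda/\lambda$. Then
\[
\det(s,e_\lambda)=1,\qquad e_\lambda-e_{\lambda'}=\frac{\det(v_\lambda,v_{\lambda'})}{\lambda\lambda'}\,s.
\]
The function $1/(\lambda\lambda')$ is holomorphic at infinity, away from the lines $\lambda=0$ and $\lambda'=0$. So we may declare $(s,e_\lambda)$ to be a frame on the complement in $\PP^2$ of the line $\lambda=0$. This extends our bundle to an $SL_2(\C)$-equivariant bundle $F$ on $\PP^2$ with trivial determinant. The section $s$ is invariant and vanishes only at the origin.

Let $M=\PP(F)$ be the bundle of lines, and let $f$ be the automorphism induced by
\[
v\mapsto v+\det(s,v)\,s.
\]
It fixes pointwise the surface $S=\{\det(s,v)=0\}$, which is the blow-up of $\PP^2$ at the origin. Let $C\subset S$ be the exceptional curve. We have $[S]=\cO_{\PP(F)}(1)$. On $S$, the section $s$ is a section of $\cO_{\PP(F)}(-1)$ with divisor $C$. Hence $L=\cO_S(-C)$, and $\int_Sc_1^2([S])=-1$.

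Over $\C^2$, in the chart $v=(1,t)$, we have $l=xt-y$ and $t\circ f=t-l^2/(1+xl)$; the other chart is symmetric. In the chart $v=s+te_\lambda$ we have $l=t$ and $t\circ f=t/(1+t)$. Thus $\nu=2$, $\Sing(f)=\emptyset$ and $T_1=T_\infty=C$. The residue of Theorem~\ref{A} at $C$ is $-1$.

Now $SL_2(\C)$ commutes with $f$. It has no finite orbit on $S$, because $S$ maps equivariantly onto the pencil of lines through the origin. A finite subset of $S$ determined by the germs of $f$ is therefore empty, and it cannot carry residues with sum $-1$.
\end{example}

\section{Index theorems in higher codimension}

Let $S$ and $f$ be as in Theorem~\ref{C}, so that $\Delta\cO_M\subset\cI_S$ and $\Delta\cI_S\subset\cI_S^2$. Let $\pi\colon Y\to M$ be the blow-up of $\cI_S$, and $E$ its exceptional divisor. The space $Y$ is reduced and of pure dimension $n$, though it may be singular.

\begin{lemma}\label{lift}
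The map $f$ lifts to a unipotent $\tilde f\in\End(Y,E)$.
\end{lemma}

\begin{proof}
Let $g=(g_1,\ldots,g_k)$ be local generators of $\cI_S$. Then $g\circ f=(I+c)g$ for a matrix $c$ with entries in $\cI_S$. So the $g_i\circ f$ also generate $\cI_S$, and $f$ lifts by the universal property of the blow-up. Locally $Y\subset M\times\PP^{k-1}$, and $\tilde f(x,[y])=(f(x),[y+c(x)y])$.

In the chart where $l=g_i$, the coordinates of $M$ and the ratios $y_j/y_i$ are embedding coordinates for $Y$. They are fixed modulo $l$, because $\cI_S\cO_Y=(l)$. Finally, $\Delta l\in\cI_S^2\cO_Y=(l^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(i)]
Apply Theorem~\ref{tan} or Theorem~\ref{nontan} to $\tilde f$. The degree of the Segre class of $S$ is $(-1)^{n-1}\int_Ec_1^{n-1}([E])$; see \cite[Cor.~4.2.2]{F}.
\end{proof}

\begin{remark}
If $S$ is a reduced irreducible local complete intersection, then $E=\PP(N_S)$ is reduced and irreducible, and $\Sigma(\tilde f)$ is nowhere dense in $E$. For general $S$ it may contain components of $E$, and the residues also depend on the order of contact of $\tilde f$ and on whether $\tilde f$ is tangential.
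\end{remark}

\begin{remark}
If $S$ is smooth and $f$ is tangential, then $\tilde f$ is tangential, and $\Sing(\tilde f)$ is the set of singular directions of $f$ \cite[Prop.~7.1]{ABT1}. For non-tangential $f$, that proposition tacitly excludes the dicritical case, in which every direction is singular and $\tilde f$ is not tangential. In that case \cite[Th.~0.2]{ABT1} gives no localization, while Theorem~\ref{C}(i) does.
\end{remark}

From now on $S$ is a connected submanifold and $\tilde f$ is tangential, with order of contact $\nu$. In local coordinates $(l,w^2,\ldots,w^n)$ on the manifold $Y$ we write
\[
\tilde f(l,w)=\bigl(l+l^{\nu+1}h,\ w+l^\nu g\bigr).
\]
The Camacho--Sad and Baum--Bott actions of \cite{ABT1} can be used together, in the following form.

\begin{prop}\label{mixed}
Let $\varphi$ be a homogeneous polynomial of degree $n-1$ in $c_1(L)$ and the Chern classes of $TE$. Then $\int_E\varphi$ is a sum of local residues on $\Sing(\tilde f)$. At an isolated point the residue is given by \eqref{groth}, with $u=g|_E$, and with the substitutions
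\[
c_1(L)\mapsto h,\qquad c(TE)\mapsto\det(I+J),\qquad
J=\begin{pmatrix}\nu h&\de h/\de w\\ \nu g&\de g/\de w\end{pmatrix}.
\]
\end{prop}

\begin{proof}
The bundle $\Omega^1_Y(\log E)$ has local frame $dl/l,dw^2,\ldots,dw^n$, and
\[
\tilde f^*\frac{dl}l-\frac{dl}l=l^\nu\,\frac{\nu h\,dl/l+dh}{1+l^\nu h},\qquad
\tilde f^*dw^p-dw^p=l^\nu\Bigl(\nu g^p\frac{dl}l+dg^p\Bigr).
\]
By Lemma~\ref{action}, its restriction to $E$ has an action with matrix $J^t$. The dual bundle thus has an action with $\Theta=-J$. By the residue sequence, this dual bundle has the same Chern classes as $TE$. Now apply Proposition~\ref{bott} to it and to $L$.
\end{proof}

For $m=1$ this proves Theorem~\ref{C}(ii). For $m\ge d$ the theorem follows from Proposition~\ref{mixed}, the projection formula, and the next lemma.

\begin{lemma}\label{algebra}
Let $m\ge d\ge1$. Every homogeneous polynomial of degree $d$ in the Chern classes of $TS$ and $N_S$ is equal to $\pi_*\varphi$ for a universal polynomial $\varphi$ as in Proposition~\ref{mixed}.
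\end{lemma}

\begin{proof}
Let $t_1,\ldots,t_d$ and $x_1,\ldots,x_m$ be Chern roots of $TS$ and $N_S$. Put $\tau_k=\sum t_i^k$ and $\sigma_k=\sum x_j^k$. We work in the ring $\C[\tau_1,\ldots,\tau_d,\sigma_1,\ldots,\sigma_d]$, modulo terms of degree greater than $d$.

Let $\xi=-c_1(L)$. By the Euler sequence, the power sums of the Chern roots of $TE$ are $q_k=\sum t_i^k+\sum(x_j+\xi)^k$. Say that $P$ has \emph{weight at most} $w$ if it is the value at $\xi=1$ of a homogeneous polynomial of degree $w$ in $\xi$ and the $q_k$. Weights add under multiplication.

Put $s=\prod(1+x_j)^{-1}$. Then $\pi_*\xi^{m-1+k}$ is the part $[s]_k$ of degree $k$ of $s$ \cite[\S3.1]{F}. So $[Ps]_d$ has the required form whenever $P$ has weight at most $n-1$. As $n-1\ge2d-1$, it is enough to prove the following: a linear form $\lambda$ on the part of degree $d$, which vanishes on $[Ps]_d$ for all $P$ of weight at most $2d-1$, is zero.

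For a polynomial $G(y)$, the element
\[
\langle G\rangle=\sum_i\bigl(G(t_i)-G(0)\bigr)+\sum_j\bigl(G(1+x_j)-G(1)\bigr)
\]
has weight at most $\deg G$. Taking $G'=ky^{k-1}(y-1)^{k-1}$, we get an element of weight at most $2k-1$ with lowest term $\alpha_k=\sigma_k-(-1)^k\tau_k$. Taking $G'=ky^k(y-1)^{k-1}$, we get one of weight at most $2k$ with lowest term $\sigma_k$.

A monomial of degree $d$ in the $\alpha_k$ and the $\sigma_k$, containing at least one $\alpha_k$, is therefore of the form $[Ps]_d$ with $P$ of weight at most $2d-1$. Hence $\lambda$ factors through the substitution $\tau_k=(-1)^k\sigma_k$. We regard it as a linear form on the ring $\Lambda$ of symmetric polynomials in $x$, truncated above degree $d$, and we extend it by zero to the lower degrees.

After this substitution, $G=(y^2-y)^k$ gives $\langle G\rangle=2\sum_j(x_j+x_j^2)^k$, which has weight at most $2k$. For a power series $g=x+O(x^2)$, define an operator on $\Lambda$ by
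\[
U_gP=P\bigl(g(x_1),\ldots,g(x_m)\bigr)\prod_j\frac{x_j}{g(x_j)}.
\]
Then $U_gU_{g'}=U_{g'\circ g}$, and $U_g$ depends only on $g$ modulo $x^{d+2}$. For $g=x+x^2$, the hypothesis on $\lambda$ gives $\lambda(U_gP)=0=\lambda(P)$ when $\deg P<d$. When $P$ is homogeneous of degree $d$ we have $U_gP=P$. So $\lambda U_g=\lambda$.

The jets $g$ with $\lambda U_g=\lambda$ form an algebraic subgroup of the unipotent group of all such jets. Since $\lambda$ is homogeneous, this subgroup is stable under $g(x)\mapsto g(\varepsilon x)/\varepsilon$. Its Lie algebra is thus graded, and it contains the logarithm $(x^2-x^3+\cdots)\,d/dx$ of the map $x+x^2$. So it contains $x^2d/dx$ and $x^3d/dx$, which generate all the fields $x^kd/dx$ with $k\ge2$. The subgroup is therefore the whole group.

In particular $\lambda(U_g1)=\lambda(1)=0$ for all $g$. This says that $\lambda$ vanishes on $\prod_j(1+b_1x_j+\cdots+b_dx_j^d)$ for arbitrary $b_1,\ldots,b_d$. Expanding in the $b_k$, we see that $\lambda$ vanishes on every monomial symmetric function of degree $d$. Hence $\lambda=0$.
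\end{proof}

\begin{remark}
Lemma~\ref{algebra} does not hold for all $m$ and $d$. For $m=2$ and $d=6$ there are $47$ monomials of degree $6$ in the Chern classes of $TS$ and $N_S$, but only $45$ monomials $\varphi$ of degree $7$. So Theorem~\ref{C}(ii) cannot be extended to every codimension by this method.
\end{remark}

\section{Applications to dynamics}

Let $f$ be unipotent and not tangential along a compact irreducible hypersurface $S$. Every point of $S\setminus T_1$ admits a parabolic curve transverse to $S$ \cite[Prop.~8.1(ii)]{ABT1}. The points of $T_{n-1}$ are those where this transversality fails to order at least $n-1$, and we can count them.

\begin{cor}\label{count}
Put $D=(-1)^{n-1}\int_Sc_1^{n-1}([S])$. If $T_\infty$ is finite, then $D\ge0$, and the number of isolated points of $T_{n-1}$, counted with the multiplicities $e_x$, is at most
\[
(\nu-1)(2\nu-1)\cdots\bigl((n-1)\nu-1\bigr)\,D.
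\]
Equality holds if $T_{n-1}$ is finite. In particular, if $D<0$, then either $\Sing(f)$ has positive dimension, or $S$ contains a non-constant integral curve of $X_f$.
\end{cor}

\begin{proof}
If $T_\infty$ is finite, the cycles $\gamma''_j$ in \eqref{cycles} vanish. So $D$ is the degree of the effective cycle $(-1)^{n-1}\gamma_{n-1}$, which is supported in $T_{n-1}$. Theorem~\ref{nontan} gives its coefficients at the isolated points of $T_{n-1}$. The last assertion follows from Remark~\ref{contact}.
\end{proof}

\begin{example}
Let $f_o$ be a dicritical germ tangent to the identity, of order $\nu$, at the origin of $\C^n$. Its blow-up is unipotent and not tangential along $\PP^{n-1}$, with order of contact $\nu$ \cite[Prop.~1.4]{ABT1}, and $D=1$. Every direction is characteristic for $f_o$, so counting characteristic directions gives no information. The set $T_{n-1}$, however, is never empty, and when it is finite it consists of exactly $\prod_{k=1}^{n-1}(k\nu-1)$ directions, counted with multiplicity.
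\end{example}

In the tangential case, an infinite orbit can remain arbitrarily close to a point of the exceptional divisor only if that point is singular \cite[Prop.~8.1(i)]{ABT1}. Theorem~\ref{C}(ii) gives at once a topological criterion for the existence of such points.

\begin{cor}
Let $f$ be tangential along a compact connected submanifold $S$ with $2\le2\dim S\le\dim M$. If some Chern number of $(TS,N_S)$ is not zero, for instance if $\det N_S$ or its dual is ample, then $f$ has a singular direction.
\end{cor}

\end{document}
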